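\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\imp}{\supset}
\newcommand{\dia}{\Diamond}
\newcommand{\lock}{\blacksquare}
\newcommand{\ar}[1]{\llbracket #1\rrbracket}
\newcommand{\lnf}[1]{\lceil #1\rceil}
\newcommand{\X}{\mathsf X}
\newcommand{\axd}{\mathsf d}
\newcommand{\axt}{\mathsf t}
\newcommand{\axf}{\mathsf 4}
\newcommand{\CK}{\mathsf{CK}}
\newcommand{\CDl}{\mathsf{CD}}
\newcommand{\WIS}{\mathsf{WIS}}
\newcommand{\HO}{\mathsf{HO}}
\newcommand{\PX}{\mathcal P_\X}
\newcommand{\strat}{\mathcal S}
\newcommand{\op}[1]{\operatorname{\mathsf{#1}}}
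\newcommand{\st}{\op{st}}
\newcommand{\case}{\op{case}}
\newcommand{\inj}{\op{in}}
\newcommand{\map}{\op{map}}
\newcommand{\bind}{\op{bind}}
\newcommand{\ret}{\op{ret}}
\newcommand{\bx}{\op{box}}
\newcommand{\ubx}{\op{unbox}}
\newcommand{\wk}{\op{wk}}
\newcommand{\ex}{\op{ex}}

\begin{document}

\title{A Fully and Faithfully Complete Game Semantics\\ for Constructive Modal Logics from $\mathsf{CK}$ to $\mathsf{CS4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a game semantics for the constructive modal logic $\CK$ and for all its extensions by the axioms $\axd$, $\axt$ and $\axf$. The language contains both modalities and all intuitionistic connectives.

Winning strategies compose by interaction and hiding, and they are in bijection with proofs modulo an explicit equational theory. Without disjunction and falsum, they form the free categorical model of the logic. This strengthens the full completeness theorem of Acclavio, Catta and Stra\ss burger for disjunction-free $\CK$ and $\CDl$. A bijection was known only for the fragment of $\CK$ with implication and box.

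Disjunction is subject to $\beta$, weak $\eta$ and permutative conversions. We show that comparing strategies becomes coNP-hard if disjunction is made a coproduct, and PSPACE-hard if ``jumps'' between weakened diamonds are allowed.
\end{abstract}

\section{Introduction}

A denotational semantics assigns a mathematical object to each proof, in a way that respects the composition of proofs. It is \emph{fully complete} if every object comes from a proof, and \emph{faithful} if inequivalent proofs receive different objects. A semantics with both properties describes the proofs of a logic without reference to a proof system. For intuitionistic implication and conjunction, such a description is given by the winning innocent strategies ($\WIS$s) of Hyland and Ong~\cite{HO,DHR}.

Constructive modal logics add to intuitionistic logic two modalities $\Box$ and $\dia$ which are not interdefinable. Their proofs are usually studied through $\lambda$-calculi and categorical models \cite{BPR,AMPR,Kav}. The aim of this paper is to describe these proofs exactly by strategies.

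\textbf{Games for constructive modal logic.}
Acclavio, Catta and Stra\ss burger \cite{ACS1} introduced modal arenas and winning strategies for the disjunction-free and unit-free fragments of $\CK$ and $\CDl$. Their main theorem states that derivations are mapped onto winning strategies, by way of combinatorial proofs. They treat compositionality in \cite{ACS2}, and combinatorial proofs are developed further in \cite{AS}. The closest result to ours is due to Acclavio, Catta and Olimpieri \cite{ACO}: for the $\{\imp,\Box\}$-fragment of $\CK$, strategies are in bijection with the normal forms of a modal $\lambda$-calculus. They leave conjunction, the diamond and the categorical statement to future work.

\textbf{Worlds and answers.}
For the diamond, the games of \cite{ACS1} have to be changed. There, separate views may use the same hypothesis $p\imp\dia a$ with different proofs of $p$, although a single modal rule opens a single diamond. As a result, some winning strategies of \cite{ACS1} come from no proof (Remark~\ref{rem:counter}).

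We make two changes. First, a diamond is played as a question followed by an answer, and its scope is entered only after the answer. Disjunction is played in the same way, as in \cite{McC}. Second, moves carry \emph{worlds}, which the opponent creates and the proponent reuses. This is the standard translation of modal logic read as a game, and it is close in spirit to Laurent's games for first-order logic \cite{Lau}. Each of the axioms $\axd$, $\axt$ and $\axf$ then amounts to a local permission for the proponent.

\textbf{Outcomes of the paper.}
For every $\X\subseteq\{\axd,\axt,\axf\}$ and every formula $F$ over $\top,\bot,\land,\lor,\imp,\Box,\dia$, we obtain a bijection
\[
\{\text{proofs of $F$ in $\CK+\X$}\}/{\simeq}\quad\cong\quad\{\X\text{-}\WIS\text{s on }\ar F\}
\]
which turns cut into interaction (Theorem~\ref{thm:main}). This covers $\CK$, $\CDl$, $\mathsf{CT}$, $\mathsf{CK4}$, $\mathsf{CD4}$ and $\mathsf{CS4}$. Without $\lor$ and $\bot$, the relation $\simeq$ is equality in all categorical models with a product-preserving box. For $\lor$ and $\bot$ it includes permutative conversions, but not the general $\eta$-laws. Adding either of these laws, or the jumps discussed at the end of \cite{ACS1}, makes it intractable to compare even normal proofs, unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:hard}).

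Several of our tools are known. Contexts with locks come from Kripke-style and Fitch-style calculi \cite{DP,Clo}, whose $\Box$-fragments are normalised in \cite{VRT,HP}. Our normal forms for $\dia$ are analogous to those for lax modalities in \cite{Val}. Closing a logical relation under case analysis is a standard device for sums \cite{ADHS}.

\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} fixes the logics and the equivalence of proofs, and Section~\ref{sec:games} defines the games. In Section~\ref{sec:normal} we show that strategies are the same as normal proofs and that every proof has a normal form. In Section~\ref{sec:unfold} we unfold modal strategies into ordinary ones, which yields uniqueness and composition. Section~\ref{sec:hard} contains the lower bounds, and Section~\ref{sec:concl} assembles the main theorem.

\section{Preliminaries on Constructive Modal Logics}\label{sec:prelim}

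Formulas are generated from atoms $a,b,\dots$ by
\[
A,B::= a\mid\top\mid\bot\mid A\land B\mid A\lor B\mid A\imp B\mid\Box A\mid\dia A .
\]
A \emph{sum} $S$ is a formula $A_1\lor A_2$ or $\bot$. An index $i$ attached to a sum ranges over its summands, so over the empty set for $\bot$. A \emph{head formula} $H$ is an atom, a sum or a formula $\dia A$.

The logic $\CK$ is intuitionistic logic with necessitation and the axioms $\Box(A\imp B)\imp\Box A\imp\Box B$ and $\Box(A\imp B)\imp\dia A\imp\dia B$. We fix a subset $\X$ of the following axioms:
\[
\axd\colon\Box A\imp\dia A\qquad
\axt\colon(\Box A\imp A)\land(A\imp\dia A)\qquad
\axf\colon(\Box A\imp\Box\Box A)\land(\dia\dia A\imp\dia A).
\]
Over $\CK$, the axiom $\axd$ is equivalent to $\dia\top$. Let $N\subseteq\mathbb N$ consist of $1$, together with $0$ if $\axt\in\X$, and with all $k\ge2$ if $\axf\in\X$.

We present proofs as morphisms, and we use $\lambda$-notation for the cartesian closed structure. In particular we have $\wk\colon C\to(B\imp C)$ and $\ex\colon(A\imp B\imp C)\to(B\imp A\imp C)$.

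\begin{definition}\label{def:proofs}
The objects of the category $\PX$ are the formulas. \emph{Proofs} are generated by the operations of a cartesian closed category, the operations $f\mapsto\Box f$ and $f\mapsto\dia f$, and the constants
\[
\begin{array}{c}
m\colon\Box A\land\Box B\to\Box(A\land B)\qquad m_0\colon\top\to\Box\top\qquad \st\colon\Box A\land\dia B\to\dia(A\land B)\\[3pt]
\inj_i\colon A_i\to S\qquad \case\colon S\land\bigwedge_i(A_i\imp C)\to C\qquad d\colon\top\to\dia\top\ \ (\text{if }\axd\in\X)\\[3pt]
\varepsilon\colon\Box A\to A,\ \ \eta\colon A\to\dia A\ \ (\text{if }\axt\in\X)\qquad
\delta\colon\Box A\to\Box\Box A,\ \ \mu\colon\dia\dia A\to\dia A\ \ (\text{if }\axf\in\X).
\end{array}
\]
We write $\case(s;x_i.t_i)$ for $\case$ applied to $s$ and the $\lambda x_i.t_i$. The morphisms of $\PX$ are the proofs modulo the least congruence $\simeq$ containing the equations below, each imposed when its constants are present.
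\begin{enumerate}
\item[(E1)] The category is cartesian closed, $\Box$ and $\dia$ are functors, and $m,m_0$ are inverse to the canonical maps. Thus $\Box$ preserves finite products.
\item[(E2)] The maps $\st,\varepsilon,\eta,\delta,\mu$ are natural. With $\alpha$ the associativity map,
\[
\begin{array}{ll}
\dia\pi_2(\st(p,c))=c, & \st(p,\st(q,c))=\dia\alpha(\st(m(p,q),c)),\\[2pt]
\st(p,\eta b)=\eta\langle\varepsilon p,b\rangle,\quad & \st(p,\mu c)=\mu(\dia\st(\st(\delta p,c))).
\end{array}
\]
\item[(E3)] $\delta\circ\delta=\Box\delta\circ\delta$, \ $\mu\circ\mu=\mu\circ\dia\mu$, \ $\varepsilon\circ\delta=\Box\varepsilon\circ\delta=\mathrm{id}$, \ and \ $\mu\circ\eta=\mu\circ\dia\eta=\mathrm{id}$.
\item[(E4)] $\case(\inj_j a;x_i.f_ix_i)=f_ja$ \ and \ $\case(s;x_i.\inj_ix_i)=s$.
\item[(E5)] Call \emph{linear} the following maps $e(p,c)\colon Y\land C\to D$, where the parameter $p$ may be absent:
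\[
\pi_jc,\quad c\,p,\quad \case(c,p),\quad \dia f(c),\quad \st(p,c),\quad \mu c,\quad \varepsilon c,\quad \delta c,\quad \wk c,\quad \ex c .
\]
Let $\Phi$ be a possibly empty composite of functors $\Box$ and $B\imp-$, and let $e^\Phi\colon\Phi Y\land\Phi C\to\Phi D$ be the map induced by a linear map $e$. Then
\[
e^\Phi(p,\case(s;x_i.f_ix_i))=\case(s;x_i.\,e^\Phi(p,f_ix_i)).
\]
\end{enumerate}
The category $\PX^-$ is defined in the same way without sums, (E4) and (E5).
\end{definition}

We call a category with the structure (E1)--(E3) an \emph{$\X$-category}, so $\PX^-$ is the free $\X$-category on the atoms. For $\CK$ it has a product-preserving functor $\Box$ and a $\Box$-strong functor $\dia$. For $\mathsf{CS4}$ these are a comonad and a $\Box$-strong monad. These are the models of \cite{BPR,AMPR}, with $\Box$ required to preserve products as in \cite{Kav,ACO}. Scheme (E5) consists of the permutative conversions, also performed under modalities. Both (E4) and (E5) hold whenever sums are coproducts.

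\section{Modal Arenas and Winning Strategies}\label{sec:games}

An arena is a finite forest whose vertices are \emph{questions} and \emph{answers}. A question $q$ has a \emph{height} $h(q)\in\mathbb N$ and a \emph{label}, which is an atom, $\lor$ or $\dia$. Answers have height $0$. Each question which is a child of a vertex $v$ has a \emph{level} in $\{0,\dots,h(v)\}$.

\begin{definition}
The \emph{modal arena} $\ar F$ is defined by induction on $F$.
\begin{itemize}
\item $\ar a$ is a question of height $0$ labelled $a$.
\item $\ar\top$ is empty, and $\ar{A\land B}$ is the disjoint union of $\ar A$ and $\ar B$.
\item $\ar{A\imp B}$ is $\ar B$ with a copy of $\ar A$ attached to each root. The roots of this copy become children of level $0$.
\item $\ar{\Box A}$ is $\ar A$ with the height of each root, and the level of each question that is a child of a root, increased by $1$.
\item $\ar{\dia A}$ is a question of height $0$ labelled $\dia$, whose only child is a \emph{$\dia$-answer}. The arena $\ar A$ is attached to this answer at level $0$.
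\item $\ar S$ is a question of height $0$ labelled $\lor$, whose children are one \emph{$\lor$-answer} for each summand $A_i$. The arena $\ar{A_i}$ is attached to this answer at level $0$.
\end{itemize}
If $\axd\in\X$, the game on $\ar F$ is played with one more copy of $\ar{\dia\top}$ attached to each root of $\ar F$. We call its question the \emph{$\axd$-question}.
\end{definition}

A \emph{world} is a finite word over the letters $1,2,3,\dots$. A \emph{move} is a vertex $v$ with an \emph{address}, which is a sequence of worlds $(w_0,\dots,w_{h(v)})$, each a prefix of the next. The move \emph{starts} at $w_0$ and \emph{ends} at $w_{h(v)}$.

In a sequence of moves $m_0m_1\cdots$, the even moves belong to the opponent $\circ$ and the odd moves to the proponent $\bullet$. When $\bullet$ is to move, the \emph{pending question} is the last $\circ$-question. The \emph{current world} is the end of the last $\circ$-move which is not a $\lor$-answer. A \emph{fresh} letter is the least letter not used so far.

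\begin{definition}\label{def:view}
An \emph{$\X$-view} is a finite sequence of moves with pointers, subject to the following conditions.
\begin{enumerate}
\item[(V1)] The vertex of $m_0$ is a root. Every other move points to an earlier move of the other player whose vertex is the parent of its own. Every $\circ$-move other than $m_0$ points to the preceding move.
\item[(V2)] The move $m_0$ starts at the empty word. A question of level $i$ pointing to a move with address $(w_0,w_1,\dots)$ starts at $w_i$. The $\axd$-question is exempt from this condition.
\item[(V3)] In a $\circ$-question, each $w_{i+1}$ is $w_i$ followed by a fresh letter. If $\circ$ answers a question ending at $w$, the address of the answer is $w$ for a $\lor$-answer, and $w$ followed by a fresh letter for a $\dia$-answer.
\item[(V4)] In a $\bullet$-question, $|w_{i+1}|-|w_i|\in N$ for all $i$. If its label is $\lor$, it ends at a prefix of the current world. Otherwise it ends at the current world and has the label of the pending question. A $\bullet$-answer points to the pending question, and its address is the current world.
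\item[(V5)] If $\axf\notin\X$, the move following a $\dia$-answer of $\circ$ is an answer. If $\axt\notin\X$, the move preceding a $\dia$-answer of $\bullet$ is a $\dia$-answer.
\end{enumerate}
An \emph{$\X$-$\WIS$} is a finite, non-empty, prefix-closed set $\strat$ of $\X$-views such that each view of even length in $\strat$ has all its one-move extensions in $\strat$, and each view of odd length in $\strat$ has exactly one.
\end{definition}

\begin{example}
On $\ar{\Box\Box a\imp\Box\Box a}$ the first move has address $(\epsilon,1,12)$. In $\CK$ the reply must have the same address. In $\mathsf{CS4}$ it may also have address $(\epsilon,\epsilon,12)$ or $(\epsilon,12,12)$. The three strategies are those of $\mathrm{id}$, $\delta\circ\varepsilon$ and $\delta\circ\Box\varepsilon$.
\end{example}

\begin{remark}\label{rem:counter}
Consider $F=\big((p_0\imp\dia_1a_1)\land p_1\land p_2\big)\imp\dia_0(a_0\land a_2)$, where indices distinguish occurrences. In our game for $\CK$ there are two strategies, since $\bullet$ chooses once between $p_1$ and $p_2$. With the definitions of \cite{ACS1}, the maximal views
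\[
\dia_0\,\dia_1\,p_0\,p_1\qquad\qquad a_0\,a_1\,p_0\,p_1\qquad\qquad a_2\,a_1\,p_0\,p_2
\]
form a $\CK$-$\WIS$: each view is well-framed, and the only class of modalities is $\{\dia_0,\dia_1\}$.

No factorised proof is mapped to this strategy. Indeed, the linear part of a factorised proof proves a formula obtained from $F$ by duplicating and erasing negative subformulas. So each copy of $\dia_1$ comes with exactly one copy of $p_0$. Since $\dia_0$ is introduced by a single rule, $a_0$ and $a_2$ are linked to atoms under the same copy of $\dia_1$. The last two views therefore pass through the same copy of $p_0$, which is linked to a single atom, and they must end with the same move. Hence the map from proofs to strategies of \cite{ACS1} is not surjective as defined there.
\end{remark}

\section{Normal Proofs}\label{sec:normal}

In this section we identify strategies with normal proofs, and we show that every morphism of $\PX$ is the value of a normal proof.

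A \emph{context} is a word made of declarations $x{:}A$ of distinct variables and of \emph{locks} $\lock$. If $\Gamma$ has $\#\Gamma$ locks, they divide it into \emph{segments} numbered $0,\dots,\#\Gamma$. We write $\Gamma|j$ for the prefix of $\Gamma$ up to the end of segment $j$. A \emph{tail} is a context which is empty or begins with a lock.

\begin{definition}
\emph{Neutral} terms $\Gamma\vdash n\downarrow A$ and \emph{normal} terms $\Gamma\vdash t\uparrow A$ are generated by the rules below, up to the names of bound variables. Here $\Delta$ is a tail and $H$ is a head formula.
\begin{gather*}
\frac{x{:}A\text{ in the last segment of }\Gamma}{\Gamma\vdash x\downarrow A}\qquad
\frac{\axd\in\X}{\Gamma\vdash d\downarrow\dia\top}\qquad
\frac{\Gamma\vdash n\downarrow A_1\land A_2}{\Gamma\vdash\pi_jn\downarrow A_j}\\[5pt]
\frac{\Gamma\vdash n\downarrow A\imp B\quad\Gamma\vdash t\uparrow A}{\Gamma\vdash n\,t\downarrow B}\qquad
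\frac{\Gamma\vdash n\downarrow\Box A\quad\#\Delta\in N}{\Gamma\Delta\vdash\ubx_\Delta n\downarrow A}\qquad
\frac{\Gamma\vdash n\downarrow a}{\Gamma\vdash n\uparrow a}\\[5pt]
\frac{}{\Gamma\vdash\langle\rangle\uparrow\top}\qquad
\frac{\Gamma\vdash t\uparrow A\quad\Gamma\vdash u\uparrow B}{\Gamma\vdash\langle t,u\rangle\uparrow A\land B}\qquad
\frac{\Gamma,x{:}A\vdash t\uparrow B}{\Gamma\vdash\lambda x.t\uparrow A\imp B}\qquad
\frac{\Gamma\lock\vdash t\uparrow A}{\Gamma\vdash\bx t\uparrow\Box A}\\[5pt]
\frac{\Gamma\vdash t\uparrow A_i}{\Gamma\vdash\inj_it\uparrow S}\qquad
\frac{\Gamma\vdash n\downarrow S\quad(\Gamma,x_i{:}A_i,\Delta\vdash t_i\uparrow H)_i}{\Gamma\Delta\vdash\case_\Delta(n;x_i.t_i)\uparrow H}\qquad
\frac{\Gamma\vdash t\uparrow B\quad\axt\in\X}{\Gamma\vdash\ret t\uparrow\dia B}\\[5pt]
\frac{\Gamma\vdash n\downarrow\dia A\quad\Gamma\lock\,x{:}A\vdash t\uparrow B\quad\{\axt,\axf\}\not\subseteq\X}{\Gamma\vdash\map(n;x.t)\uparrow\dia B}\qquad
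\frac{\Gamma\vdash n\downarrow\dia A\quad\Gamma\lock\,x{:}A\vdash t\uparrow\dia B\quad\axf\in\X}{\Gamma\vdash\bind(n;x.t)\uparrow\dia B}
\end{gather*}
A \emph{normal proof} of $F$ is a normal term $\vdash t\uparrow F$ in the empty context.
\end{definition}

\begin{proposition}\label{prop:bij}
There is a bijection $t\mapsto\strat_t$ from the normal proofs of $F$ to the $\X$-$\WIS$s on $\ar F$.
\end{proposition}
\begin{proof}
A root $q$ of $\ar C$ is a path in $C$ through conjuncts, consequents and boxes, ending at a head formula $H_q$. The antecedents and boxes met on this path form a context $\Delta_q$ with $h(q)$ locks. The children of $q$ of level $j$ are the roots of the arenas of the formulas in segment $j$ of $\Delta_q$. The rules give two facts.
\begin{enumerate}
\item[(i)] A normal term $\Gamma\vdash t\uparrow C$ is the same as a family of normal terms $\Gamma\Delta_q\vdash t_q\uparrow H_q$, indexed by the roots $q$ of $\ar C$.
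\item[(ii)] A neutral term of head type in $\Gamma|j$, other than $d$, consists of the following data: a variable $x{:}B$ in a segment $j_0$; a root $q$ of $\ar B$; numbers $j_0\le\dots\le j_{h(q)}=j$ with successive differences in $N$; and an \emph{argument} $\Gamma|j_k\vdash t\uparrow C$ for each $k$ and each formula $C$ in segment $k$ of $\Delta_q$.
\end{enumerate}

We attach a sequent $\Gamma_s\vdash H_s$ to each view $s$ of odd length. A $\circ$-question $q$ with address $(w_0,w_1,\dots)$ \emph{places} segment $k$ of $\Delta_q$ at $w_k$. A $\circ$-answer places a declaration of the formula attached to it at its address. Let $w$ be the current world. Then $\Gamma_s$ has $|w|$ locks, and its segment $j$ lists, in order of appearance, the declarations placed at the prefix of $w$ of length $j$. The formula $H_s$ is the head formula of the pending question.

Consider a $\bullet$-question after $s$, other than the $\axd$-question. Its pointer and its vertex select a placed declaration $x{:}B$ and a root of $\ar B$. By (V2) it starts where $x$ is placed. By (V4) its address consists of prefixes of $w$, so the address is determined by their lengths. These are exactly the data in (ii), apart from the arguments. The $\axd$-question stands for the neutral term $d$. By (i) and (V3), the questions with which $\circ$ can reply index the components of the arguments, and the sequents attached to the extended views are the sequents of these components.

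The moves permitted by (V4) therefore match the rules with conclusion $\Gamma_s\vdash H_s$ as follows.
\begin{itemize}
\item An atomic question gives a neutral term $\Gamma_s\vdash n\downarrow a$ with $a=H_s$.
\item A $\lor$-question ending at the prefix of length $j$ gives $\case_\Delta(n;x_i.t_i)$, where $\Gamma_s=(\Gamma_s|j)\Delta$. The $i$-th answer of $\circ$ changes neither the current world nor the pending question, so it leads to the sequent of $t_i$.
\item A $\lor$-answer gives $\inj_it$. The replies of $\circ$ index the components of $t$.
\item A $\dia$-question gives a term $\Gamma_s\vdash n\downarrow\dia A$ and requires $H_s=\dia B$. The answer of $\circ$ leads to $\Gamma_s\lock\,x{:}A\vdash\dia B$. If $\axt,\axf\in\X$, then (V5) is void and we read $\bind(n;x.t)$. Otherwise, if $\bullet$ answers at once, we read the three moves as $\map(n;x.t)$, and the replies of $\circ$ index the components of $t$. In the remaining case (V5) forces $\axf\in\X$, hence $\axt\notin\X$, and we read $\bind(n;x.t)$. For such $\X$ every normal term of type $\dia B$ begins with a question, so the readings do not overlap.
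\item Any other $\dia$-answer gives $\ret t$, and the replies of $\circ$ index the components of $t$. By (V5) it is permitted exactly when $\axt\in\X$.
\end{itemize}
Thus a strategy selects one rule at each sequent that it reaches, and continues in all its premises. The bijection follows by induction on finite trees, starting from (i) for $F$.
\end{proof}

\subsubsection*{Values of terms}

For a context $\Gamma$, let $\Phi_\Gamma$ be the composite of one functor $A\imp-$ for each declaration $x{:}A$ and one $\Box$ for each lock, the leftmost being outermost. Put
\[
E_\Gamma(A)=\PX(\top,\Phi_\Gamma A),\qquad\text{so that}\qquad E_{\Gamma\Delta}(A)=E_\Gamma(\Phi_\Delta A).
\]
The functor $E_\Gamma\colon\PX\to\mathbf{Set}$ preserves finite products. Hence a morphism $f\colon A_1\land\dots\land A_k\to B$ \emph{acts} on elements $t_j\in E_\Gamma(A_j)$, giving $f(t_1,\dots,t_k)\in E_\Gamma(B)$, and equations between morphisms hold for their actions.

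Every term of type $A$ in $\Gamma$ has a \emph{value} in $E_\Gamma(A)$. It is defined by the following operations, which make sense for arbitrary elements and arbitrary contexts $\Delta$.
\begin{itemize}
\item Tuples, projections, application, $\inj_i$, $d$ and $\ret=\eta$ are actions.
\item The operations $\lambda x$ and $\bx$ are the identities $E_{\Gamma,x:A}(B)=E_\Gamma(A\imp B)$ and $E_{\Gamma\lock}(A)=E_\Gamma(\Box A)$.
\item If $\Theta$ has no locks and contains $x{:}A$, then $x\in E_{\Gamma\Theta}(A)$ is given by the action in $E_\Gamma$ of $\lambda\Theta.x\colon\top\to\Phi_\Theta A$. This does not depend on where the context is split.
\item $\ubx_\Delta=E_\Gamma(\theta_\Delta)$. Here $\theta_\Delta\colon\Box A\to\Phi_\Delta A$ is the map $\Box A\to\Box^{\#\Delta}A$ given by $\varepsilon$, the identity or an iterate of $\delta$, followed by the weakenings that insert the declarations of $\Delta$.
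\item $\case_\Delta(s;x_i.t_i)$ is the action of $\case$ on $s\in E_\Gamma(S)$ and the $t_i\in E_\Gamma(A_i\imp\Phi_\Delta C)$.
\item $\map(c;x.t)=\dia\mathrm{ev}(\st(t,c))$, where $t\in E_{\Gamma\lock x:A}(B)=E_\Gamma(\Box(A\imp B))$. Finally, $\bind(c;x.t)=\mu(\map(c;x.t))$.
\end{itemize}
An element is called \emph{neutral} or \emph{normal} if it is the value of such a term.

An \emph{elementary renaming} of a context inserts a declaration, swaps two adjacent declarations, deletes a lock (if $\axt\in\X$) or doubles a lock (if $\axf\in\X$). It acts on elements by $\wk$, $\ex$, $\varepsilon$ or $\delta$ at the corresponding place of $\Phi_\Gamma$. A \emph{renaming} $r\colon\Gamma\to\Gamma'$ is a finite sequence of elementary ones. It gives a natural transformation $E_\Gamma\to E_{\Gamma'}$, and it extends to a renaming $\Gamma\Delta\to\Gamma'\Delta$. By naturality it commutes with all actions. After extension to the premises, it therefore also commutes with $\lambda$, $\bx$, $\map$ and $\bind$. We write $\wk$ for any insertion.

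\begin{lemma}\label{lem:ren}
Renamings preserve variables. If $\Delta$ is a tail and $r$ is a renaming of $\Gamma\Delta$, then
\[
r(\ubx_\Delta s)=\ubx_{\Delta'}(r's)\qquad\text{and}\qquad r(\case_\Delta(s;x_i.t_i))=\case_{\Delta'}(r's;x_i.r_it_i)
\]
for a tail $\Delta'$ and renamings $r',r_i$. In the first equation $\#\Delta,\#\Delta'\in N$. Consequently, renamings preserve neutral elements and normal elements.
\end{lemma}
\begin{proof}
We may assume that $r$ is elementary. For a variable, split off the last segment. If $r$ acts inside this segment, the claim is an equation of the $\lambda$-calculus. Otherwise it follows by naturality.

If $r$ acts in $\Gamma$, which includes an insertion at the end of $\Gamma$, both equations follow by naturality. A swap cannot straddle $\Gamma$ and the tail $\Delta$. So suppose that $r$ changes $\Delta$ into $\Delta'$ by a map $\rho\colon\Phi_\Delta\to\Phi_{\Delta'}$. If $\#\Delta\in N$, then $\#\Delta'\in N$, and $\rho\circ\theta_\Delta=\theta_{\Delta'}$ by naturality and (E3). Moreover, $\rho$ commutes with $\case$ by (E5).

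This proves both equations, except that $\Delta'$ may fail to be a tail if the first lock of $\Delta$ was deleted. In that case we move its leading declarations $y$ into $\Gamma$ one at a time, using
\[
\ubx_{y\Theta}s=\ubx_\Theta(\wk s),\qquad \case_{y\Theta}(s;x_i.t_i)=\case_\Theta(\wk s;x_i.\ex t_i).
\]
The first is the naturality of $\wk$. The second is $\case(s;x_i.t_i)=\lambda y.\case(s;x_i.t_iy)$, which follows from (E5) for application. The last claim follows by induction on terms.
\end{proof}

\begin{lemma}\label{lem:laws}
For every linear map $e$ we have
\begin{equation}\label{eq:perm}
e(p,\case_\Delta(s;x_i.t_i))=\case_\Delta(s;x_i.\,e(\wk p,t_i)).
\end{equation}
Moreover, whenever the constants involved are present,
\begin{equation}\label{eq:dia}
\begin{array}{ll}
\dia f(\map(c;x.t))=\map(c;x.ft) & \st(p,\map(c;x.t))=\map(c;x.\langle\wk p,t\rangle)\\
\dia f(\ret t)=\ret(ft) & \st(p,\ret t)=\ret\langle\varepsilon p,t\rangle\\
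\dia f(\bind(c;x.t))=\bind(c;x.\dia f(t))\quad & \st(p,\bind(c;x.t))=\bind(c;x.\st(\wk\delta p,t))\\
\mu(\ret t)=t & \mu(\bind(c;x.t))=\bind(c;x.\mu t)\\
\map(c;x.x)=c & \map(c;x.t)=\bind(c;x.\ret t).
\end{array}
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{eq:perm} is the action in $E_\Gamma$ of (E5) with $\Phi=\Phi_\Delta$.

The equation for $\dia f$ and $\map$ follows from the naturality of $\st$. For $\st$ and $\map$, associativity and naturality of $\st$ show that both sides equal $\dia g(\st(m(p,t),c))$, where $g((y,h),x)=\langle y,hx\rangle$. By naturality, $\map(c;x.x)=\dia\pi_2(\st(m_0\langle\rangle,c))$, which is $c$.

The second line holds by (E2). The third line follows from the first, the naturality of $\mu$ and the last equation of (E2). The three remaining equations follow from the monad laws in (E3) and the first equation, with $f=\mu$ or $f=\eta$.
\end{proof}

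\begin{definition}
A family of subsets $R(\Gamma)\subseteq E_\Gamma(C)$ is \emph{closed under cases} if $\case_\Delta(n;x_i.t_i)\in R(\Gamma\Delta)$ whenever $\Delta$ is a tail, $n\in E_\Gamma(S)$ is neutral and all $t_i\in R(\Gamma,x_i{:}A_i,\Delta)$. We define $R_C(\Gamma)\subseteq E_\Gamma(C)$ by induction on $C$.
\begin{itemize}
\item $R_\top(\Gamma)=E_\Gamma(\top)$, \ $R_{A\land B}(\Gamma)=R_A(\Gamma)\times R_B(\Gamma)$, \ and \ $R_{\Box A}(\Gamma)=R_A(\Gamma\lock)$.
\item $t\in R_{A\imp B}(\Gamma)$ if $(rt)\,u\in R_B(\Gamma')$ for all renamings $r\colon\Gamma\to\Gamma'$ and all $u\in R_A(\Gamma')$.
\item For a head formula $H$, the family $R_H$ is the least one that is closed under cases and contains the following elements, where $n$ is neutral:
\begin{itemize}
\item for $H=a$, all $n$;
\item for $H=S$, all $\inj_it$ with $t\in R_{A_i}(\Gamma)$;
\item for $H=\dia B$, all $\map(n;x.t)$ with $t\in R_B(\Gamma\lock x)$; if $\axt\in\X$, all $\ret t$ with $t\in R_B(\Gamma)$; if $\axf\in\X$, all $\bind(n;x.t)$ with $t\in R_{\dia B}(\Gamma\lock x)$.
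\end{itemize}
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:R}
For every formula $C$:
\begin{enumerate}
\item $R_C$ is stable under renamings;
\item $R_C$ is closed under cases;
\item every neutral element of type $C$ is in $R_C$, and every element of $R_C$ is normal.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the statements in order, each by induction on $C$.

(1) For $\imp$ we compose renamings, and for $\Box$ we extend the renaming by a lock. The cases $\top$ and $\land$ are immediate. For head formulas we use induction on the generation of $R_C$ and Lemma~\ref{lem:ren}.

(2) This holds by definition for head formulas and $\top$, and by \eqref{eq:perm} for $\land$. The operation $\case_\Delta$ at type $\Box A$ is $\case_{\Delta\lock}$ at type $A$. For $A\imp B$, Lemma~\ref{lem:ren} and \eqref{eq:perm} give
\[
\big(r\case_\Delta(n;x_i.t_i)\big)\,u=\case_{\Delta'}\big(r'n;x_i.(r_it_i)(\wk u)\big).
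\]
The right-hand side is in $R_B$ by (1) and the induction hypothesis.

(3) The cases $\top$ and $\land$ are immediate. For $\Box$, both $\bx$ and $\ubx_\lock$ are identities on elements. If $n$ is neutral of type $A\imp B$ and $u\in R_A$, then $u$ is normal, so $(rn)u$ is neutral and lies in $R_B$. If $t\in R_{A\imp B}$, then $x\in R_A$, so $(\wk t)x\in R_B$ is normal, and so is $t=\lambda x.(\wk t)x$.

A neutral element $n$ of head type is atomic, or equals $\case(n;x_i.\inj_ix_i)$, or equals $\map(n;x.x)$. The variables lie in $R$ by the induction hypothesis, so $n\in R_C$. Conversely, the elements of $R_C$ are normal by induction on its generation. When $\axt,\axf\in\X$ we rewrite $\map$ by the last equation of \eqref{eq:dia}.
\end{proof}

\begin{theorem}[Normalisation]\label{thm:norm}
Every morphism $\top\to F$ of $\PX$ is the value of a normal proof of $F$. The same holds for $\PX^-$.
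\end{theorem}
\begin{proof}
We show by induction on a proof $f\colon A\to B$ that its action maps $R_A(\Gamma)$ into $R_B(\Gamma)$ for every $\Gamma$.

This is immediate for identities, composition, tuples, projections, evaluation, $\inj_i$ and $\eta$. For currying it follows from Lemma~\ref{lem:R}(1). The element $d$ is neutral. The action of $\Box f$ in $\Gamma$ is the action of $f$ in $\Gamma\lock$, and $m$ and $m_0$ act by forming tuples in $\Gamma\lock$. The actions of $\varepsilon$ and $\delta$ are the renamings $\Gamma\lock\to\Gamma$ and $\Gamma\lock\to\Gamma\lock\lock$.

There remain $\case(c,p)$, $\dia f(c)$, $\st(p,c)$ and $\mu c$. In each of them $c$ has head type, and we use an inner induction on the generation of $c\in R$, for all $p\in R$ at once. If $c$ is obtained by closure under cases, we apply \eqref{eq:perm} and Lemma~\ref{lem:R}(1,2). If $c=\inj_jt$, then $\case(c,p)=p_jt$ is in $R$. Otherwise $c$ is built by $\map$, $\ret$ or $\bind$. Then the equations \eqref{eq:dia}, together with $\mu(\map(n;x.t))=\bind(n;x.t)$, show that the result is in $R$. For $\dia f$ this uses the outer hypothesis on $f$. For $\st$ it uses that $\wk p$, $\varepsilon p$ and $\wk\delta p$ are renamings of $p$.

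A morphism $f\colon\top\to F$ is its own action on $\mathrm{id}_\top$ in the empty context. So $f\in R_F$, and $f$ is normal by Lemma~\ref{lem:R}(3). For $\PX^-$, we define values in $\PX^-$ and omit all clauses about sums.
\end{proof}

\section{Unfolding Strategies}\label{sec:unfold}

In this section we map modal strategies injectively to ordinary innocent strategies, compatibly with the values of normal proofs.

Consider the simply typed $\lambda$-calculus with $1$, $\times$, $\to$ and one base type $o$, modulo $\beta\eta$. The arena of a type is the unlabelled forest given by the clauses for atoms, $\top$, $\land$ and $\imp$. An \emph{ordinary} $\WIS$ is defined as in Definition~\ref{def:view}, without addresses and with (V1) as the only condition on views. We use the following standard result.

\begin{theorem}[\cite{HO,DHR}]\label{thm:HO}
For a closed term $M$, let $\HO(M)$ be the set of branches of its $\eta$-long $\beta$-normal form. Here $\circ$-moves select components of the term or of an argument, and $\bullet$-moves are head variables, with their projections, pointing to their binders. Then $\HO$ is a bijection from $\beta\eta$-classes of closed terms of a type to ordinary $\WIS$s on its arena. It sends composition of terms to composition of strategies by interaction and hiding.
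\end{theorem}

Let $W=o\to o$, which is a monoid under composition. We translate formulas by
\[
\begin{array}{c}
a^*=\bot^*=o\qquad\top^*=1\qquad(A\land B)^*=A^*\times B^*\qquad(A\imp B)^*=A^*\to B^*\\[3pt]
(A\lor B)^*=(A^*\to o)\to(B^*\to o)\to o\\[3pt]
(\Box A)^*=W\to A^*\qquad(\dia A)^*=(W\to A^*\to o)\to o .
\end{array}
\]
A proof $f\colon A\to B$ is translated to a term $f^*\colon A^*\to B^*$. The cartesian closed operations are preserved, $d$ becomes a fixed variable of type $(\dia\top)^*$, and
\[
\begin{array}{ll}
\Box f(p)=\lambda w.f(pw) & \dia f(c)=\lambda k.\,c(\lambda wx.\,k\,w\,(fx))\\
m(p,q)=\lambda w.\langle pw,qw\rangle,\quad m_0\langle\rangle=\lambda w.\langle\rangle\qquad & \st(p,c)=\lambda k.\,c(\lambda wx.\,k\,w\,\langle pw,x\rangle)\\
\varepsilon p=p\,\mathrm{id} & \eta x=\lambda k.\,k\,\mathrm{id}\,x\\
\delta p=\lambda wv.\,p(w\circ v) & \mu c=\lambda k.\,c(\lambda wy.\,y(\lambda vx.\,k\,(w\circ v)\,x))\\
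\inj_ix=\lambda k_1k_2.\,k_ix & \case(s;x_i.t_i)\,K=s\,(\lambda x_i.\,t_iK)_i .
\end{array}
\]
In the last clause $K$ ranges over the \emph{spines}, that is, the sequences of projections and applications leading to type $o$. By $\eta$, a term is specified by its results on the spines made of projections and fresh variables, and the clause then holds for all spines by substitution.

If $\axd\in\X$, we abstract the variable $d$ before applying $\HO$, and the two strategies of a composite share this argument.

\begin{lemma}\label{lem:sound}
If $f\simeq g$, then $f^*=_{\beta\eta}g^*$.
\end{lemma}
\begin{proof}
Equations (E1)--(E4) follow by $\beta\eta$-conversion, which includes the monoid laws of $W$. For instance, both sides of the last equation of (E2) reduce to
\[
\lambda k.\,c\big(\lambda wy.\,y(\lambda vx.\,k\,(w\circ v)\,\langle p(w\circ v),x\rangle)\big).
\]
For (E5), the clauses above show that each linear map $e$ has the following property: for each spine $K$ of projections and fresh variables, $e(p,c)K=cK'$ for a spine $K'$ in which $c$ is not free. The map $e^\Phi(p,c)=\lambda\vec z.\,e(p\vec z,c\vec z)$ inherits this property. Hence
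\[
e^\Phi(p,\case(s;x_i.t_i))\,K=s\,(\lambda x_i.\,t_iK')_i=s\,(\lambda x_i.\,e^\Phi(p,t_i)K)_i ,
\]
which is the right-hand side of (E5) applied to $K$.
\end{proof}

The arena of $F^*$ is the forest $\ar F$ with extra vertices coming from $W$. Each question $q$ has $h(q)$ extra children and each $\dia$-answer has one. We call them \emph{ports}. Each port has a single child.

In a view, every letter is \emph{created} by a $\circ$-move at one of its ports. Every port of a $\bullet$-move \emph{carries} a word. The $i$-th port of a question carries the word $v$ with $w_i=w_{i-1}v$. The port of a $\dia$-answer carries the word that leads from the end of the pending question to the current world.

\begin{definition}
The \emph{unfolding} $U(\strat)$ of an $\X$-$\WIS$ $\strat$ consists of the views of $\strat$ without their addresses, together with the following continuations and their prefixes. Suppose that $\circ$ plays a port of the last move, and that this port carries $l_1\cdots l_k$. For $j=1,\dots,k$ in turn, $\bullet$ plays the port at which $l_j$ was created, pointing to the move that created it, and $\circ$ plays the child of that port. Finally, $\bullet$ plays the child of the port first played by $\circ$.
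\end{definition}

\begin{lemma}\label{lem:inj}
The map $U$ is injective.
\end{lemma}
\begin{proof}
The views of $U(\strat)$ without ports give the vertices and pointers of the views of $\strat$. We recover the addresses by induction on the length of a view. Those of $\circ$-moves are fixed by (V2) and (V3). Those of $\bullet$-answers and of the $\axd$-question are fixed by (V4). For any other $\bullet$-question, $w_0$ is fixed by (V2), and the word leading from $w_{i-1}$ to $w_i$ is spelled out by $U(\strat)$ at the $i$-th port.
\end{proof}

\begin{lemma}\label{lem:unf}
If a normal proof $t$ has value $f$, then $U(\strat_t)=\HO(f^*)$.
\end{lemma}
\begin{proof}
Give each lock of a context a variable of type $W$. The translation of an element of $E_\Gamma(A)$, applied to the variables of $\Gamma$, is a term of type $A^*$. We denote it by $t^*$ if the element is the value of $t$. For a word $v=w_1\cdots w_k$ of lock variables, let $\overline v=\lambda z.\,w_1(\cdots(w_kz))$.

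We define $\lambda$-terms $\lnf t$ and $\lnf n$. The map $\lnf-$ preserves variables, $d$, tuples, projections, abstraction and application. We put $\lnf{\bx t}=\lambda w.\lnf t$ and $\lnf{\ubx_\Delta n}=\lnf n\,\overline v$, where $v$ lists the locks of $\Delta$. For a normal term of head type we put $\lnf t=\lambda\vec k.\lnf t_\epsilon$. Here $\vec k$ is $k_1k_2$ for a disjunction, $k$ for a diamond, and empty otherwise, and
\[
\begin{array}{ll}
\lnf n_u=\lnf n\quad(n\text{ of atomic type}) & \lnf{\ret t}_u=k\,\overline u\,\lnf t\\
\lnf{\inj_it}_u=k_i\lnf t & \lnf{\map(n;x.t)}_u=\lnf n\,(\lambda wx.\,k\,\overline{uw}\,\lnf t)\\
\lnf{\case_\Delta(n;x_i.t_i)}_u=\lnf n\,(\lambda x_i.\lnf{t_i}_u)_i\qquad & \lnf{\bind(n;x.t)}_u=\lnf n\,(\lambda wx.\lnf t_{uw}).
\end{array}
\]
On the other hand, the definitions of values and of the translation give
\[
\begin{array}{ll}
(\ubx_\Delta n)^*=n^*\,\overline v & \map(n;x.t)^*k=n^*(\lambda wx.\,k\,w\,t^*)\\
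\case_\Delta(n;x_i.t_i)^*K=n^*(\lambda x_i.\,t_i^*K)_i\qquad & \bind(n;x.t)^*k=n^*(\lambda wx.\,t^*(\lambda vy.\,k\,(w\circ v)\,y)).
\end{array}
\]
A simultaneous induction on terms now yields $\lnf n=n^*$ and $\lnf t=t^*$, together with $\lnf t_u=t^*(\lambda vy.\,k\,(\overline u\circ v)\,y)$ for $t$ of diamond type.

By construction $\lnf t$ is $\eta$-long and $\beta$-normal, so $\HO(f^*)$ is its set of branches. We compare them with the proof of Proposition~\ref{prop:bij}. The heads of the terms $\lnf n$ are the $\bullet$-questions, and the heads $k$ and $k_i$ are the $\bullet$-answers. The arguments $\lambda x_i.(\dots)$ and $\lambda wx.(\dots)$ are selected by the $\circ$-answers. The locks of $\Gamma_s$ are the letters of the current world, and each lock variable is bound at the move that creates its letter. The index $u$ is the word leading from the pending question to the current world. So the argument of type $W$ at a port is $\overline v$, where $v$ is the word carried by the port. The branches of $\overline v$ are the continuations in the definition of $U$, and the other branches are the views of $\strat_t$.
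\end{proof}

\section{Coarser Proof Equivalences}\label{sec:hard}

The strategy $\strat_t$ can be computed from $F$ and $t$ in polynomial time, and strategies are compared as finite sets. We now ask whether a semantics of this kind could identify more proofs.

Besides the general $\eta$-laws for sums, a natural candidate is the \emph{jump equation} $\pi_1=\pi_2\colon\dia\top\land\dia\top\to\dia\top$. It says that it does not matter which diamond is opened if its content is discarded. The authors of \cite{ACS1} point out that this resembles the problem of jumps in linear logic with units, where proof equivalence is PSPACE-complete \cite{HH}. The first item below confirms the analogy as far as hardness is concerned. The other two are elementary, involve no modalities and may well be folklore.

\begin{theorem}\label{thm:hard}
Let $\X=\emptyset$. Deciding whether two normal proofs, or two winning strategies, become equal is
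\begin{enumerate}
\item PSPACE-hard if the jump equation is added to $\simeq$;
\item coNP-hard if $\bot$ is made an initial object;
\item coNP-hard if $\lor$ is made a coproduct.
\end{enumerate}
\end{theorem}
\begin{proof}
In each reduction, the two normal proofs and their strategies are computable in polynomial time.

(1) Intuitionistic provability of an implicational formula $G$ is PSPACE-hard \cite{Sta}. We claim that $G$ is provable if and only if the two projections
\[
y_1{:}\dia\dia\top,\ \ y_2{:}\dia\dia\top,\ \ z{:}\Box(G\imp\dia\top)\ \vdash\ y_j:\dia\dia\top\qquad(j=1,2)
\]
become equal. Under the jump equation, any two elements of $E_\Gamma(\dia\top)$ are equal. If $G$ is provable, then $z$ yields an element $p$ of type $\Box\dia\top$. Writing $!$ for the map to $\top$, we get
\[
y_j=\map(y_j;x.x)=\map(y_j;x.\wk p)=\dia\pi_1(\st(p,\dia!(y_j))).
\]
Since $\dia!(y_1)=\dia!(y_2)$, the projections are equal.

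Suppose that $G$ is not provable. Let $L$ be the Lindenbaum algebra of intuitionistic logic, and let $g\neq\top$ be the class of $G$. Define a functor $D\colon L\to\mathbf{Set}$ by $D\top=1$ and $Dh=\{0,1\}$ for $h\neq\top$, acting by identities and maps to $1$. On the bicartesian closed category $\mathbf{Set}\times L$ put
\[
\Box(Y,h)=(L(\top,h),\top)\qquad\text{and}\qquad\dia(Y,h)=(Dh,g).
\]
Then $\Box$ preserves finite products. The first component of the strength is the map $L(\top,h)\times Dh'\to D(h\land h')$ which is the identity if $h=\top$ and empty otherwise. It is natural and satisfies (E2). The jump equation holds because $\dia\top=(1,g)$. Interpret each atom $a$ by $(1,[a])$. Then $G$ denotes $(1,g)$, so $\Box(G\imp\dia\top)$ is terminal. Since $\dia\dia\top=(\{0,1\},g)$, the projections differ.

(2) Let $G$ be a modality-free formula not containing $a$, and consider the two projections $(G\imp\bot)\land a\land a\to a$. If $G$ is a classical tautology, their domain has a morphism to $\bot$ by Glivenko's theorem. An initial object of a cartesian closed category is strict, so the projections are equal. Otherwise a falsifying valuation gives a model in $\mathbf{Set}$ in which $G$ is empty, $a$ has two elements and $\Box=\dia=\mathrm{Id}$. The projections differ in this model.

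(3) Let $B=\top\lor\top$ be the type of Booleans. Take a 3-CNF with variables $x_i{:}B$, and let $\ell_1,\dots,\ell_r$ be the triples of literals of its clauses. With further variables $g_j{:}(B\land B\land B)\imp B$ and $u,v{:}a$, put $t_{r+1}=v$ and
\[
t_j=\mathsf{if}\ g_j\ell_j\ \mathsf{then}\ (\mathsf{if}\ g_j\langle0,0,0\rangle\ \mathsf{then}\ u\ \mathsf{else}\ t_{j+1})\ \mathsf{else}\ u .
\]
If the 3-CNF is satisfiable, interpret each $g_j$ in $\mathbf{Set}$ by disjunction. Then $t_1$ returns $v$ on a satisfying assignment, so $t_1\neq u$. Suppose that it is unsatisfiable. As $B$ is a coproduct, it suffices to prove $t_1=u$ after each substitution of constants for the $x_i$. After such a substitution some $\ell_j$ equals $\langle0,0,0\rangle$. A case distinction on $g_j\langle0,0,0\rangle$ gives $t_j=u$, and then $t_{j-1}=\dots=t_1=u$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

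The results of Sections~\ref{sec:normal} and~\ref{sec:unfold} combine as follows.

\begin{theorem}[Full and faithful completeness]\label{thm:main}
Let $\X\subseteq\{\axd,\axt,\axf\}$.
\begin{enumerate}
\item For every proof $f\colon A\to B$ there is a unique $\X$-$\WIS$ $\ar f$ on $\ar{A\imp B}$ such that $U(\ar f)=\HO(f^*)$.
\item Every $\X$-$\WIS$ on $\ar{A\imp B}$ is of the form $\ar f$, and $\ar f=\ar g$ if and only if $f\simeq g$.
\item Let $\strat$ and $\mathcal T$ be $\X$-$\WIS$s on $\ar{A\imp B}$ and $\ar{B\imp C}$. The composite of $U(\strat)$ and $U(\mathcal T)$ by interaction and hiding is the unfolding of a unique $\X$-$\WIS$ $\mathcal T\circ\strat$. With this composition, formulas and $\X$-$\WIS$s form a category $\mathcal G_\X$, and $\ar-\colon\PX\to\mathcal G_\X$ is an isomorphism.
\item The full subcategory of $\mathcal G_\X$ on the formulas without $\lor$ and $\bot$ is the free $\X$-category on the atoms.
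\end{enumerate}
\end{theorem}
\begin{proof}
By currying, we identify morphisms $A\to B$ with morphisms $\top\to(A\imp B)$.

(1) By Theorem~\ref{thm:norm}, $f$ is the value of a normal proof $t$. By Lemmas~\ref{lem:sound} and~\ref{lem:unf} we may take $\ar f=\strat_t$. Uniqueness is Lemma~\ref{lem:inj}.

(2) By Proposition~\ref{prop:bij}, every strategy is $\strat_t$ for some $t$, so it is the image of the value of $t$. If $f\simeq g$, then $\ar f=\ar g$ by Lemma~\ref{lem:sound}. Conversely, let $\ar f=\ar g$, where $f$ and $g$ are the values of normal proofs $t$ and $u$. Then $\strat_t=\strat_u$, so $t=u$ and $f\simeq g$.

(3) Write $\strat=\ar f$ and $\mathcal T=\ar g$. By Theorem~\ref{thm:HO}, the composite of the unfoldings is $\HO(g^*\circ f^*)=U(\ar{g\circ f})$. So $\mathcal T\circ\strat=\ar{g\circ f}$ by Lemma~\ref{lem:inj}, and the rest follows from (2).

(4) A normal proof of a formula without sums involves no sums, since every type in it is a subformula of that formula or of $\dia\top$. Hence the same argument applies to $\PX^-$, using the second part of Theorem~\ref{thm:norm}.
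\end{proof}

We also recover, for the present games, the surjection stated in \cite{ACS1}. The cut-free calculus $\mathsf{LCK}$ has atomic axioms, weakening, contraction, the usual rules for $\land$ and $\imp$, and the first two rules below. The calculus $\mathsf{LCD}$ also has the third.
\[
\frac{\Gamma\vdash B}{\Box\Gamma\vdash\Box B}\qquad\qquad
\frac{\Gamma,A\vdash B}{\Box\Gamma,\dia A\vdash\dia B}\qquad\qquad
\frac{\Gamma\vdash B}{\Box\Gamma\vdash\dia B}
\]
The first rule is interpreted by $\Box$ and $m$, the second by $\dia$, $\st$ and $m$, and the third as the second applied to $d$.

\begin{corollary}
Let $F$ be a formula over $\land,\imp,\Box,\dia$. For $\X=\emptyset$ (respectively $\X=\{\axd\}$), every $\X$-$\WIS$ on $\ar F$ is the denotation of a cut-free derivation of $F$ in $\mathsf{LCK}$ (respectively $\mathsf{LCD}$).
\end{corollary}
\begin{proof}
We show by induction on size that a normal term in a context $\Gamma$ without locks has the value of a cut-free derivation.

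Let $\Gamma\vdash n\downarrow B$ be a neutral term other than $d$ whose arguments have such derivations. Then $n$ can be substituted for $B$ in any cut-free derivation of $\Gamma,B\vdash C$ without creating a cut. This follows by induction on $n$, using contraction for a variable, and a left rule with structural rules for a projection or an application. There is no case for $\ubx$, since $\Gamma$ has no locks and $0\notin N$. Substituting into an axiom settles terms of atomic type. Pairs and abstractions are given by right rules and contraction.

In $\bx t$ and $\map(n;x.t)$, the term $t$ uses $\Gamma$ only through subterms $\ubx n_j$ with $\Gamma\vdash n_j\downarrow\Box B_j$. Replace the maximal such subterms by fresh variables $y_j{:}B_j$. This gives a smaller normal term $t'$ in the context $\vec y$ or $\vec y,x$. Acting on the elements $n_j\in E_{\Gamma\lock}(B_j)$ defines a natural transformation $E_{\vec y}\to E_{\Gamma\lock}$. It sends $y_j$ to $\ubx n_j$ and commutes with all term constructors by naturality, so it sends the value of $t'$ to the value of $t$. It therefore suffices to apply a modal rule to a derivation for $t'$, and then to substitute the $n_j$ and, if present, $n$. If $n=d$, then $x{:}\top$ does not occur in $t$, and we use the third rule instead of substituting $n$.
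\end{proof}

Three questions remain open.

\textbf{Coproducts and jumps.}
For $\lor$ and $\bot$, Theorem~\ref{thm:main} concerns the equations (E4) and (E5). By Theorem~\ref{thm:hard}, unless $\mathrm P=\mathrm{NP}$, a semantics that captures exactly coproducts, an initial object or jumps cannot have denotations that are computed from normal proofs and compared in polynomial time. This does not exclude a concrete model with a more expensive interpretation. We have not determined the exact complexity of equivalence with jumps.

\textbf{Combinatorial proofs.}
Our argument goes directly from proofs to strategies. It does not address the conjecture of \cite{ACS1} on the rule permutations captured by combinatorial proofs.

\textbf{Other modal axioms.}
In our games, addresses only move away from the empty world. The axioms $\mathsf b$ and $\mathsf 5$ would require addresses that also move backwards or sideways, and they are not covered here.

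\end{document}
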